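# The image of the restriction functor for Harish-Chandra modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Losev and Yu classified the irreducible Harish-Chandra modules with full support over quantizations of a nilpotent orbit whose boundary has codimension at least 4, for linear groups and for classical groups. We remove the restrictions on the annihilator and on the group, and describe the whole category. In types B, C, D we also extend their bijection to $K$-orbits whose boundary has codimension at least 2, apart from spin representations. The main tool is an exact local criterion for a formal quantization to have enough global sections.

## 1. Introduction

### 1.1. Setting

Let $G$ be a simply connected semisimple complex group with an involution $\sigma$, and write $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Let $K\to G^\sigma$ be a connected finite cover with kernel $Z$. Fix $\kappa\in(\mathfrak k^*)^K$; the usual case is $\kappa=0$. A *Harish-Chandra (HC) module* is a finite length $\mathfrak g$-module with a compatible rational $K$-action whose differential is $\xi\mapsto\xi-\kappa(\xi)$.

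Identify $\mathfrak g$ with $\mathfrak g^*$. Let $(e,h,f)$ be a normal $\mathfrak{sl}_2$-triple, so $e,f\in\mathfrak p$. Put $\mathbb O=Ge$ and $\mathbb O_K=Ke$. Let $Q$ and $K_Q$ be the centralizers of the triple in the adjoint group and in $K$. Let $\rho_\omega$ be half the character of $K_Q$ on $\Lambda^{\rm top}T_e^*\mathbb O_K$.

Let $\mathcal W\supset\mathfrak q$ be the finite W-algebra. Write $\mathcal C$ for the category of finite dimensional $\mathcal W$-modules with a compatible rational $K_Q$-action whose differential is $\xi\mapsto\xi+(\rho_\omega-\kappa)(\xi)$.

We use two hypotheses, the second of which implies the first:

$$\text{(H2)}\quad \operatorname{codim}_{\overline{\mathbb O}_K}\partial\mathbb O_K\ge2,\qquad\qquad \text{(H4)}\quad \operatorname{codim}_{\overline{\mathbb O}}\partial\mathbb O\ge4 .$$

Let $\mathrm{HC}_{\mathbb O_K}$ be the category of HC modules supported on $\overline{\mathbb O}_K$, modulo those supported on $\partial\mathbb O_K$. Under (H2), the restriction functor
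$$\bullet_\dagger:\mathrm{HC}_{\mathbb O_K}\to\mathcal C$$
is exact and fully faithful, and its image is closed under subquotients. This is [LY, Prop. 5.5.1], applied to the quotients of $U(\mathfrak g)$ supported on $\overline{\mathbb O}$. Call the objects of the image *quantizable*. The irreducible HC modules with associated variety $\overline{\mathbb O}_K$ correspond bijectively to the simple quantizable objects.

### 1.2. Previous results

If $\partial\mathbb O_K$ has codimension at least 3, every object is quantizable ([LY, Prop. 5.5.1(3)], extending [LeY]).

The main theorem of Losev and Yu [LY, Thms. 1.3.1, 8.2.1] assumes (H4). It concerns the objects on which $\mathcal W$ acts by the character attached to a quantization of $\mathbb C[\mathbb O]$. Such objects are quantizable in each of the following cases:

$$K\subset G;\qquad \mathfrak g\text{ of type }B,C,D;\qquad \mathfrak g=\mathfrak{sl}_n,\ \mathfrak k\ne\mathfrak{so}_n.\tag{1}$$

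For these objects they also settle $(\mathfrak{sl}_n,\mathrm{Spin}_n)$, and obtain partial results for nonlinear exceptional groups. Their method gives a local necessary condition and a stronger local sufficient condition [LY, §§1.4, 6].

Without a codimension hypothesis, Yu [Yu], extending [BMSZ], proves a bijection with admissible orbit data for the special unipotent ideals attached to quasi-distinguished dual orbits. That result is complementary to ours. Unitarity is treated in [DM]. Hu [Hu] raises the question of extending the method of [LY] beyond (H4), and studies the relevant geometry for $U(p,q)$.

### 1.3. New results

Let $e'$ lie in a $K$-orbit of codimension 2 in $\overline{\mathbb O}_K$, and let $S'$ be the Slodowy slice of a normal triple through $e'$. Primes denote objects attached to $e'$. A *branch* is a connected component $C$ of the smooth surface $S'\cap\mathbb O_K$.

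In §2 we attach to $N\in\mathcal C$ its quantizations $\mathcal E_{C,k}$ on $C$ modulo $\hbar^k$. We call $N$ *unobstructed along $C$* if the images of $H^0(C,\mathcal E_{C,k})\to H^0(C,\mathcal E_{C,1})$ are eventually constant. This is our form of the necessary condition of [LY]. We prove that it is sufficient.

**Theorem A.** *Assume (H2). An object of $\mathcal C$ is quantizable if and only if it is unobstructed along every branch.*

Under (H4), call a branch $C$ *outer* if the following holds. There is an ideal $\mathfrak{sl}_3\subset\mathfrak q'$ on which $\sigma$ acts by an outer involution, and its moment map identifies the component of $S'\cap\overline{\mathbb O}$ containing $C$ with the minimal orbit closure.

For such $C$, choose coordinates in which $\mathfrak{sl}_3^\sigma$ preserves the antidiagonal form. After conjugating by $K$, let $e\in C$ be the point $E_{13}$. Put
$$\nu_C=\operatorname{diag}(1,-2,1),\qquad \gamma_C=\exp_K\big(-\pi i\operatorname{diag}(1,0,-1)\big).$$
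Choose the normal triple through $e$ to commute with $\nu_C$. Then $\nu_C\in\mathfrak q$, $\gamma_C\in K_Q$ and $\gamma_C^2\in Z$. The image of $\gamma_C$ in $Q$ is $\exp(\pi i\nu_C)$.

**Theorem B.** *Let $\mathfrak g$ be simple, assume (H4), and let $N\in\mathcal C$ be arbitrary.*

1. *If $(\mathfrak g,\mathbb O)\neq(E_8,A_4+A_3)$, then $N$ is quantizable if and only if, for every outer branch $C$,*
$$(\gamma_C^2-1)\big(\gamma_C-i\,e^{\pi i\nu_C}\big)=0\quad\text{on }N.\tag{2}$$
*Here $\nu_C$ acts through $\mathfrak q\subset\mathcal W$.*
2. *If $(\mathfrak g,\mathbb O)=(E_8,A_4+A_3)$, then $N$ is quantizable if and only if $Z$ acts trivially on $N$.*

*In particular, in each of the cases (1), the functor $\mathrm{HC}_{\mathbb O_K}\to\mathcal C$ is an equivalence of categories.*

This covers all infinitesimal characters, all annihilators, all extensions and all finite covers. It completes the exceptional classification of [LY]. Part 2 gives a new admissible orbit datum that cannot be quantized (§5.6).

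A *gap* of a partition is a pair $a>b\ge0$ of consecutive distinct values among its parts and $0$. Its *size* is $a-b$.

**Theorem C.** *Let $\mathfrak g$ be simple and assume only (H2).*

1. *For the real forms $\mathfrak{sp}(p,q)$ and $\mathfrak{so}^*(2n)$, the functor $\mathrm{HC}_{\mathbb O_K}\to\mathcal C$ is an equivalence. The same holds for $\mathfrak{su}(p,q)$ if all gaps of the Jordan type of $e$ have size at most 3.*
2. *Let the real form be $\mathfrak{sp}(2n,\mathbb R)$ or $\mathfrak{so}(p,q)$. In the second case consider only modules on which $\ker(K\to SO_p\times SO_q)$ acts trivially. Let $\mathcal J$ be a $\sigma$-stable primitive ideal with associated variety $\overline{\mathbb O}$ and multiplicity one, and let $\psi$ be the corresponding character of $\mathcal W$. Then $\bullet_\dagger$ is a bijection between*
   - *the irreducible HC modules annihilated by $\mathcal J$ with associated variety $\overline{\mathbb O}_K$, and*
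   - *the irreducible $K_Q$-modules on which $\mathfrak k_Q$ acts by $\psi+\rho_\omega-\kappa$.*

Part 2 applies to the unipotent ideal [LMM] of $\mathbb O$, and of every $Sp_{2n}$- or $SO_n$-equivariant cover of $\mathbb O$. Indeed, the component groups of centralizers in $Sp_{2n}$ and $O_n$ are abelian, so these covers are Galois and $\sigma$-stable. The algebra $U(\mathfrak g)$ maps to the Galois invariants of the canonical quantization, so the multiplicity is one.

Outside Theorems B and C, we give no criterion more explicit than Theorem A. We make no claim when (H2) fails.

## 2. The formal quantization

Assume (H2) from now on, and put $Y=\overline{\mathbb O}_K$.

### 2.1. Restriction

Let $U_\hbar$ be the Rees algebra of $U(\mathfrak g)$. A *weakly HC module* is a finitely generated graded $U_\hbar$-module with a compatible rational $K$-action, such that $\xi\in\mathfrak k$ acts as $\hbar$ times the sum of its differential and $\kappa(\xi)$.

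We recall [LY, §§5.2–5.4]. Completing at $e$ gives decompositions
$$U_\hbar^\wedge=\mathbb A_\hbar^\wedge\,\widehat\otimes\,\mathcal W_\hbar^\wedge,\qquad P^\wedge=\mathbb C[[L,\hbar]]\,\widehat\otimes\,P_\dagger^\wedge\tag{3}$$
for weakly HC modules $P$. Here $\mathbb A_\hbar$ is the Weyl algebra of $T_e\mathbb O$, and $L=T_e\mathbb O_K$. The functor $P\mapsto P_\dagger$ is exact and $\mathbb C[\hbar]$-linear. On modules killed by $\hbar$ it is restriction to the Slodowy slice.

The module $P_\dagger$ carries the Kazhdan grading, which is twice the original degree plus the $h$-weight. The element $c=\exp_K(\pi ih)$ is central in $K_Q$ and acts in degree $a\in\mathbb Q$ by $e^{\pi ia}$.

Modules killed by a power of $\hbar$ localize to sheaves, by Ore localization. By *dévissage* we mean reduction to coherent sheaves by filtering by powers of $\hbar$.

### 2.2. Towers

A *tower* is a system of sheaves $\mathcal E_k$, $k\geq1$, with compatible exact sequences
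$$0\to\mathcal E_l\xrightarrow{\hbar^k}\mathcal E_{k+l}\to\mathcal E_k\to0 .$$
Let $I_k$ be the image of $H^0(\mathcal E_k)\to H^0(\mathcal E_1)$. Let $\Omega_k$ be the image of the connecting map $H^0(\mathcal E_k)\to H^1(\mathcal E_1)$, with $\Omega_0=0$. The $I_k$ decrease, the $\Omega_k$ increase, and the connecting maps give
$$I_k/I_{k+1}\cong\Omega_k/\Omega_{k-1}.\tag{4}$$
The tower is *stable* if the $I_k$ are eventually constant.

Let $N\in\mathcal C$. Place the $e^{\pi ia}$-eigenspace of $c$ in degree $a\in[0,2)$. Then $N_\hbar=N[\hbar]$ is a graded $\mathcal W_\hbar$-module. The generators of $\mathcal W_\hbar$ have degree at least 2, so they map $N_\hbar$ into $\hbar N_\hbar$.

**Lemma 1.** *There is a $K\times\mathbb C^\times$-equivariant tower $(\mathcal E_k)$ of sheaves of $U_\hbar$-modules on $\mathbb O_K$ with the following properties.*

- *$\mathcal E_1$ is a homogeneous vector bundle with fibre $N$.*
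- *$P_k=H^0(\mathcal E_k)$ is weakly HC, localizes to $\mathcal E_k$ on $\mathbb O_K$, and satisfies $(P_k)_\dagger=N_\hbar/\hbar^k$.*
- *For weakly HC $M$, every morphism $M_\dagger\to N_\hbar/\hbar^k$ is induced by a canonical morphism $M\to P_k$.*

*Proof.* We use Gelfand–Kazhdan descent, as in [LY, §5.7]. Put $\widehat N=\mathbb C[[L,\hbar]]\widehat\otimes N_\hbar^\wedge$. The operators $\hbar^{-1}\xi-\kappa(\xi)$, together with $K_Q$, make $\widehat N$ a pro-rational $(\mathfrak k,K_e)$-module. Hence $K\times^{K_e}(\widehat N/\hbar^k)$ has a flat connection.

Let $\mathcal E_k$ be its sheaf of flat sections. Viewing sections as functions on $K$, let $U_\hbar$ act by $(as)(g)=(g^{-1}a)s(g)$.

The module $\widehat N/\hbar$ is free over $\widehat{\mathcal O}_{\mathbb O_K,e}$, with fibre $N$. So for $k=1$ the bundle is the jet bundle of a homogeneous vector bundle. By the formal Poincaré lemma, its de Rham complex resolves that vector bundle. By dévissage all the de Rham complexes are exact in positive degrees. This gives the tower.

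By (H2), $P_1$ is finitely generated, and hence so is every $P_k$. The group action on $P_k$ is rational, because $P_k$ embeds in the functions on $K$ with values in a finite dimensional quotient of $\widehat N$.

The higher cohomology of $\mathcal E_1$ is supported on $\partial\mathbb O_K$. By induction on $k$, it follows that $P_k$ localizes to $\mathcal E_k$, and that evaluation at $1\in K$ gives $P_k^\wedge\cong\widehat N/\hbar^k$.

Finally, a morphism from $M_\dagger$ gives $\phi:M\to\widehat N/\hbar^k$. Send $m\in M$ to the section $g\mapsto\phi(g^{-1}m)$. ∎

**Lemma 2.** *$N$ is quantizable if and only if $I_\infty=\bigcap I_k$ has generic rank $\dim N$.*

*Proof.* Let $P$ be the graded inverse limit of the $P_k$. Their degrees are uniformly bounded below, and their graded pieces are finite dimensional. So $P$ has no $\hbar$-torsion, $P/\hbar P=I_\infty$, and $P$ is finitely generated.

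If $I_\infty$ has full rank, then $P_\dagger\to N_\hbar$ is an isomorphism modulo $\hbar$, hence an isomorphism. So $P/(\hbar-1)P$ restricts to $N$.

Conversely, let $N=M_\dagger$. Shift a good filtration so that the Rees module satisfies $(M_\hbar)_\dagger\subset N_\hbar$. By Lemma 1 this inclusion factors through $P_\dagger$. Thus $P_\dagger$ has rank $\dim N$ over $\mathbb C[\hbar]$, and this is the generic rank of $I_\infty$. ∎

### 2.3. Slices

Restrict $P_k$ at $e'$ to obtain a $\mathcal W'_\hbar$-module $P'_k$. Localizing these modules to a branch $C$ gives the tower $(\mathcal E_{C,k})$, with $\mathcal E_{C,1}=\mathcal E_1|_C$. We have
$$P'_k=\bigoplus_{C\subset S'}H^0(C,\mathcal E_{C,k}).\tag{5}$$

To see this, note that $H^0_{\partial\mathbb O_K}(P_k)=H^1_{\partial\mathbb O_K}(P_k)=0$ by construction. By dévissage and flat base change, local cohomology commutes with completion at $e'$ and with the power series factor in (3). Near $e'$ the boundary is $Ke'$. So the first two local cohomology groups of $P'_k$ at the vertex vanish, which is (5).

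Consequently, the restriction of $I_k$ to $S'$ is the direct sum of the corresponding modules for the towers on the branches.

## 3. Proof of Theorem A

This is an analogue of the codimension three theorem of Kashiwara and Vilonen [KV]. The use of stable images below follows the commutative argument in [St].

If $N$ is quantizable, then $P_1/I_\infty$ is supported on the boundary by Lemma 2. Its restriction to $S'$ is finite dimensional, so the towers on the branches are stable.

For the converse, let $Y_3$ be the union of the orbits of codimension at least 3, and put $Y^\circ=Y\setminus Y_3$.

**Step 1: $H^1(Y^\circ,P_k)$ is finitely generated over $U_\hbar$.** Put
$$\mathbb D=R\operatorname{Hom}_{U_\hbar}(-,U_\hbar)[1+\operatorname{codim}_{\mathfrak g}Y].$$
This is a duality. On modules killed by $\hbar$ it equals $R\operatorname{Hom}_{\mathcal O_{\mathfrak g}}(-,\mathcal O_{\mathfrak g})[\operatorname{codim}_{\mathfrak g}Y]$.

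For closed $W\subset Y$, the complex $R\Gamma_W\mathcal O_{\mathfrak g}$ lies in degrees at least $\operatorname{codim}_{\mathfrak g}W$. By dévissage, every finitely generated $\hbar$-torsion module $E$ therefore satisfies
$$H^j_W(\mathbb DE)=0\qquad\text{for }j<\operatorname{codim}_YW.\tag{6}$$

Take $E=H^0(\mathbb DP_k)$ and $\mathcal K=\mathbb DE$. By (6) for $W=Y$, both $\mathbb DP_k$ and $\mathcal K$ lie in nonnegative degrees. Biduality gives a map $P_k\to\mathcal K$. It is an isomorphism over $\mathbb O_K$, where $P_k$ is an iterated extension of vector bundles.

By (6) for $W=\partial\mathbb O_K$, we get $H^0(\mathcal K)=P_k$. By (6) for $W=Y_3$, the triangle $P_k\to\mathcal K\to\tau_{\ge1}\mathcal K$ then gives a surjection
$$\Gamma_{Y_3}H^1(\mathcal K)\twoheadrightarrow H^2_{Y_3}(P_k)=H^1(Y^\circ,P_k).$$
Its source is finitely generated.

**Step 2: a tower on $Y^\circ$.** Suppose $N$ is unobstructed along every branch. By (5) and equivariance, there is $r$ with $I_k=I_r$ on $Y^\circ$ for all $k\ge r$. Define sheaves on $Y^\circ$ by
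$$\mathcal G_k=\operatorname{im}(P_{k+r}\to P_k).$$

We claim that $\mathcal G_k=\operatorname{im}(P_n\to P_k)$ for all $n\ge k+r$. Let $s$ be a germ of $P_n$. Since $I_n=I_{n+1}$, we may subtract a germ coming from $P_{n+1}$ and assume $s=\hbar s_1$. By induction on $k$, the class of $s_1$ modulo $\hbar^{k-1}$ lifts to $P_n$. So the class of $s$ modulo $\hbar^k$ lifts to $P_{n+1}$. This proves the claim.

In particular $\mathcal G_{k+l}\to\mathcal G_k$ is onto. A germ in its kernel lifts to a germ of $P_{k+l+r}$, and this lift lies in $\hbar^kP_{l+r}$. So the kernel is $\hbar^k\mathcal G_l$, and $(\mathcal G_k)$ is a tower.

**Step 3: stability.** Every connecting map $H^0(\mathcal G_k)\to H^1(\mathcal G_1)$ factors as
$$H^0(\mathcal G_k)\to H^1(\mathcal G_{r+1})\to H^1(Y^\circ,P_{r+1})\to H^1(\mathcal G_1).$$
By Step 1, their images form an increasing chain in a Noetherian module. By (4), the tower $(\mathcal G_k)$ is stable.

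The image of $H^0(\mathcal G_k)$ in $P_1$ lies between $I_{k+r}$ and $I_k$. Hence the $I_k$ are eventually constant. Each has generic rank $\dim N$, so $N$ is quantizable by Lemma 2. ∎

## 4. Local criteria

We consider towers on a branch, or on a finite cover of one. A *symmetry* is a compatible system of degree zero sheaf endomorphisms commuting with $\hbar$. For example, $\mathfrak k'_Q$ acts by symmetries. The isomorphism (4) commutes with symmetries and lowers the Kazhdan degree by $2k$.

**Lemma 3.** *Suppose a symmetry $z$ lifts the generator of a $\mathbb C^\times$-action that contracts $\overline C$ to its vertex. Then the tower is stable.*

*Proof.* We may assume that $z$ has positive weights on the ideal $\mathfrak m$ of the vertex. The module $H^0=H^0(\mathcal E_{C,1})$ is finitely generated. So the generalized eigenspaces of $z$ with real part below a given bound span a finite dimensional space.

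Choose $z$-homogeneous parameters $f_1,f_2$, and a finite dimensional $z$-stable space $W$ generating $H^0$ over $\mathbb C[f_1,f_2]$. Then $H^1(\mathcal E_{C,1})=H^2_{\mathfrak m}(H^0)$ is a quotient of $H^2_{\mathfrak m}(\mathbb C[f_1,f_2])\otimes W$. Its eigenvalues have real part bounded above. By (4), $\bigoplus_k I_k/I_{k+1}$ is finite dimensional. ∎

Call $C$ *toric* if a torus in $K'_Q$ has a dense orbit in it.

**Corollary 4.** *Every object is unobstructed along a toric branch. A branch is toric if a two dimensional torus in $K'_Q$ acts with finite kernel on the component $X'$ of $S'\cap\overline{\mathbb O}$ containing it.*

*Proof.* An affine toric variety with a fixed point is contracted by a cocharacter, so Lemma 3 applies. A torus fixing the Lagrangian $C$ pointwise acts trivially on its normal bundle $T^*C$, hence on $X'$. ∎

Next suppose that $\mathfrak{sl}_2$ acts by symmetries, lifting a nontrivial $SL_2$-action on $C$. The projective curve $C/\mathbb C^\times$ is then homogeneous. Since $C$ is quasi-affine, it follows that $C=(\mathbb C^2\setminus0)/\mu_n$ for some $n$. Let $w\in\mathbb Q_{>0}$ be the Kazhdan degree of the linear functions on $\mathbb C^2$. Consider the condition:

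**(S)** For $y\in C$, each element of the Lie algebra of the stabilizer of $y$ in $K\times\mathbb C^\times$ has only one eigenvalue on the fibre of $\mathcal E_{C,1}$ at $y$.

**Lemma 5.** *Assume (S), and assume that a coroot $h_0$ of this $\mathfrak{sl}_2$ comes from $\mathfrak k'_Q$. If the $\ell$-dimensional irreducible representation occurs in $I_k/I_{k+1}$, then $k=\ell w$.*

*Proof.* Stabilizers in $SL_2\times\mathbb C^\times$ are solvable. So $\mathcal E_{C,1}$ is filtered by equivariant line bundles. Each is a $\mu_n$-isotypic component of $\mathcal O_{\mathbb C^2\setminus0}$, with its grading shifted by some $a$.

At a point on a highest weight line for $h_0$, the number $a$ is an eigenvalue on the fibre of the combination of the grading operator and $h_0$ that fixes the point. By (S), all the shifts are equal.

The $\ell$-dimensional representation occurs in $H^0(\mathbb C^2\setminus0,\mathcal O)$ only in degree $(\ell-1)w$. It occurs in $H^1$ only in degree $-(\ell+1)w$. So (4) forces $2k=2\ell w$. ∎

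## 5. Proof of Theorem B

### 5.1. The slices

We use the classification of slices in [KP, FJLS], in the form of [LY, §§7.1, 7.3]. Under (H4), the component $X'$ containing a branch has one of the following types.

- Type $c_2$ or $m'$. A $\sigma$-stable ideal $\mathfrak{sp}_4\subset\mathfrak q'$ acts nontrivially on $X'$.
- Type $a_2$. Here $X'$ is the minimal orbit closure of a $\sigma$-stable ideal $\mathfrak{sl}_3\subset\mathfrak q'$.
- Type $\tau$, $a_2/S_2$ or $\chi$. These occur only for $(E_6,2A_2+A_1)$, $(E_7,A_4+A_1)$ and $(E_8,A_4+A_3)$ respectively.

Corollary 4 covers the first case, and the second when $\sigma$ is inner on $\mathfrak{sl}_3$. By Theorem A, it remains to treat orbits with a slice of type $a_2$, $\tau$, $a_2/S_2$ or $\chi$.

For all these orbits, **the derived group of $Q^\circ$ is simply connected**. In type A the partition has a part of multiplicity one, so $Q$ is a product of general linear groups. The remaining orbits, read from the graphs of [FJLS], and their derived groups [LT] are:

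| $\mathfrak g$ | orbits | derived groups |
|---|---|---|
| $F_4$ | $A_2+\tilde A_1$ | $SL_2$ |
| $E_6$ | $A_2+A_1,\ A_2+2A_1,\ 2A_2+A_1$ | $SL_3,\ SL_2,\ SL_2$ |
| $E_7$ | $A_4+A_1$ | $1$ |
| $E_8$ | $2A_3,\ A_4+A_1,\ A_4+2A_1,\ A_4+A_3$ | $Sp_4,\ SL_3,\ SL_2,\ SL_2$ |

### 5.2. Reduction to a commutative algebra

Let $\widehat{\mathbb O}=G_{\rm ad}/(G_{\rm ad})_e^\circ$, $\widehat X=\operatorname{Spec}\mathbb C[\widehat{\mathbb O}]$ and $\mathfrak z=\mathfrak q/[\mathfrak q,\mathfrak q]$. The element $e$ is even in a minimal Levi subgroup containing it, and that subgroup has connected centre. So $\exp(\pi ih)\in Q^\circ$, and dilations lift to $\widehat X$.

Let $\mathcal A$ be the universal filtered quantization of $\widehat X$ [L2]. It is a Dixmier algebra, and its base is $H^2(\widehat{\mathbb O},\mathbb C)=\mathfrak z^*$. Restriction at $e$ [LY, §5.3] gives a $Q$-equivariant homomorphism
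$$\mathcal W\to\underline{\mathcal A}=\operatorname{Ind}_{Q^\circ}^QS(\mathfrak z).$$
On $\mathfrak q$ it is induced by the projection $\mathfrak q\to\mathfrak z$. This last statement is [LY, Lemma 5.6.1]. Its proof, which quantizes equivariant line bundles and uses the evenness of the canonical quantization, applies verbatim to $\widehat{\mathbb O}$.

**Lemma 6.** *For $N\in\mathcal C$ there is an equivariant $\underline{\mathcal A}$-module $V\in\mathcal C$ such that each of the following holds for $N$ if and only if it holds for $V$: being quantizable; equation (2); triviality of the action of $Z$.*

*Proof.* Under (H4), every finite dimensional $Q$-equivariant $\mathcal W$-bimodule is the restriction of an HC bimodule [L1, Thm. 4.4]. (This is also the case $(\mathfrak g\oplus\mathfrak g,G)$ of Theorem A, where there are no branches.) Restriction respects tensor products [LY, Lemma 5.5.2]. So tensoring with such a bimodule preserves quantizability.

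Let $R$ be a finite dimensional $Q$-stable quotient of $\mathcal W$ through which $N$ factors. Decompose the left module $B_0=R$ according to the classes of its generalized $\mathfrak q$-weights modulo the character lattice of a maximal torus of $Q^\circ$. The summands are $\mathcal W$-submodules.

Since the derived group is simply connected, each class contains a character of $\mathfrak q$. On each summand, subtract this character from the $\mathfrak q$-action, and discard the nilpotent part of the action of the centre. The resulting action integrates to $Q^\circ$. The difference between the old and new actions commutes with $\mathcal W$ and factors through $\mathfrak z$. Use it as a right action of $S(\mathfrak z)$.

Then $B=\operatorname{Ind}_{Q^\circ}^QB_0$ is a $Q$-equivariant $\mathcal W$-$\underline{\mathcal A}$-bimodule, free as a left $R$-module. Put
$$V=\operatorname{Hom}_{\mathcal W}(B,N)=\operatorname{Hom}_R(B,R)\otimes_{\mathcal W}N.$$
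The evaluation map $B\otimes_{\mathcal W}V\to N$ is onto. This proves the assertion about quantizability.

The group $Z$ acts trivially on $B$, and $\gamma_C$ acts by $b\mapsto e^{\pi i\nu_C}be^{-\pi i\nu_C}$. Hence both $Z$ and $\gamma_Ce^{-\pi i\nu_C}$ act on $V$ by composition with their actions on $N$. The images of the elements of $V$ span $N$, so the other two assertions follow. ∎

From now on $V$ is an indecomposable equivariant $\underline{\mathcal A}$-module. Write $V=\bigoplus_xV_x$, where $x$ runs over the points of $\widehat{\mathbb O}$ above $e$.

The construction in Lemma 1 makes $P_k$ an $\mathcal A_\hbar$-module. So $P'_k$ is a module over the restriction $\mathcal A'_\hbar$ at $e'$. This algebra is a graded flat deformation, over $S(\mathfrak z)[\hbar]$, of the functions on the preimage $\widehat S'$ of $S'$ in $\widehat X$.

The tower on $C$ is therefore the sum of the direct images of towers on the components $\widehat C$ of its preimage. Their fibres are the spaces $V_x$. They satisfy (S), because $c$ and the central parameters each have one eigenvalue on $V$.

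### 5.3. The case of $\mathfrak{sl}_3$

Take $(\mathfrak{sl}_3,SL_2)$ and the minimal orbit. Write $\mathcal A^{(3)}=D(\mathbb C^3)^{\mathbb C^\times}$ for the algebra $\mathcal A$ in this case. Its restriction is $\mathbb C[u]$, where $u$ is the image of $\nu$. Up to sign, $u$ is the period, which is the Euler operator plus a constant.

**Lemma 7.** *In this case, an equivariant finite dimensional $\mathbb C[u]$-module with $\gamma^2=-1$ is quantizable if and only if $\gamma=ie^{\pi iu}$.*

*Proof.* For simple modules we use [LY, Lemma 7.4.2] and the $K$-types computed in its proof. An HC module on which $-1$ acts by $-1$ exists only for $u\in\mathbb Z$. There is then one irreducible such module, and its $K$-types have dimensions $\ell\equiv2u+2\pmod4$. By Frobenius reciprocity, $\gamma$ acts on its fibre as it does on a lowest weight line, that is, by $i^{\ell-1}=i(-1)^u$.

It remains to show that $u$ is semisimple on every quantizable module with $\gamma^2=-1$. Let $M$ be the $\mathcal A^{(3)}$-module given by Lemma 2. It is the degree zero part of the equivariant $D$-module $D(\mathbb C^3)\otimes_{\mathcal A^{(3)}}M$, on which $-1$ acts by $-1$.

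The stabilizers of $0$ and of nonisotropic vectors are connected. Hence this $D$-module is supported on the null cone and has no subquotient supported at $0$. The punctured null cone is a single orbit, so the $D$-module is semisimple by Kashiwara's lemma.

On each simple summand, the nilpotent part of the Euler operator is a $D$-module endomorphism, hence zero. ∎

### 5.4. Outer branches

Let $C$ be outer, and drop the subscript from $\gamma_C$ and $\nu_C$. Here $C=(\mathbb C^2\setminus0)/\mu_4$ and $w=1/2$. If $\gamma^2=1$ on $V$, only odd $\ell$ occur, and $V$ is unobstructed by Lemma 5.

Suppose $\gamma^2=-1$. The minimal orbit of $\mathfrak{sl}_3$ is simply connected. So each $x$ lies on a component of $\widehat S'$ isomorphic to $X'$. By universality [L2, Prop. 3.5], $\mathcal A^{(3)}$ maps to the corresponding factor of $\mathcal A'$, sending $u$ to an affine function $u_x$ on $\mathfrak z^*$. Let $\nu_x$ be the $x$-component of $\nu\in\underline{\mathcal A}$.

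We claim that $u_x=\nu_x$. Specialize at a point of $\mathfrak z^*$, and let $D$ be the Rees algebra of that specialization of $\mathcal A$. Grade it by $\nu$-weights. For $t\in\mathbb C$, define the Verma-type module
$$\Delta_t(D)=\big(D/(DD_{>0}+D(\nu-t\hbar))\big)\big/(\hbar\text{-torsion}).$$
This construction commutes with completion at $\nu$-fixed points.

In the Weyl algebra $\mathbb A$ of a symplectic $\nu$-module $W$, the quadratic Hamiltonian is congruent to $s(W)\hbar$ modulo $\mathbb A\mathbb A_{>0}$. Here $s(W)$ is half the sum of the positive weights, up to a universal sign. So a slice decomposition $D^\wedge=\mathbb A^\wedge\widehat\otimes D_1^\wedge$ gives
$$\Delta_t(D)^\wedge=(\mathbb A/\mathbb A\mathbb A_{>0})^\wedge\,\widehat\otimes\,\Delta_{t-s(W)}(D_1)^\wedge .$$
In particular, the support of $\Delta_t(D)$ meets the slice in the support of $\Delta_{t-s(W)}(D_1)$, since both are cones and they agree formally.

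Applying this at $e$ shows that $x\in\operatorname{Supp}\Delta_t(D)$ exactly when $t=\nu_x+s(T_e\mathbb O)$. Applying it at $e'$, and then inside $\mathfrak{sl}_3$, gives instead the condition
$$t=u_x+s(T_eX')+s(T_{e'}\mathbb O').$$
By transversality, $T_e\mathbb O\cong T_eX'\oplus T_{e'}\mathbb O'$ as $\nu$-modules. This proves the claim.

Now let $\widehat C$ be the component through $x$. After shifting gradings, the global sections of its tower are weakly HC modules for $(\mathfrak{sl}_3,SL_2)$. Their restrictions at $E_{13}$ are free over $\mathbb C[\hbar]/\hbar^k$ with fibre $V_x$. By (S), they equal $V_x[\hbar]/\hbar^k$, with $u$ acting by $\nu_x$.

Lemma 1 maps this tower to the $\mathfrak{sl}_3$-tower of $V_x$. The map is an isomorphism for $k=1$, hence for all $k$. By Theorem A for $\mathfrak{sl}_3$ and Lemma 7, the tower is stable exactly when $\gamma=ie^{\pi i\nu}$ on $V_x$.

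Thus **$V$ is unobstructed along $C$ if and only if (2) holds.**

### 5.5. The slice $a_2/S_2$ gives no obstruction

We first record a fact about the split forms of $E_7$ and $E_8$. Here $\pi_1(G^\sigma)=\mathbb Z/2$ is the coroot lattice modulo the compact coroots. Normalize roots to have square length 2, and write $\sigma=\operatorname{Ad}\exp(\pi i\xi)$. For a cocharacter $\beta$ commuting with $\xi$,
$$\text{the class of }\beta\text{ in }\pi_1(G^\sigma)\text{ is }(\beta,\xi)\bmod2.\tag{7}$$

Let $\mathbb O=A_4+A_1$ and $\mathbb O'=A_3+A_2+A_1$ in $E_7$. Only the split form occurs [LY, proof of Lemma 8.3.2].

The orbit $\mathbb O$ is Richardson and birationally rigid [Fu], and $Q/Q^\circ=\mathbb Z/2$. Hence its double cover $\widehat X$ has a symplectic resolution. The variety $a_2/S_2$ has none, being $\mathbb Q$-factorial and terminal. Therefore $\widehat S'=a_2$.

The involution $-\sigma$ lifts to $\widehat X$ so as to fix the preimage of $\mathbb O_K$ pointwise. On $\widehat S'$ it is $-\sigma_1$ for an involution $\sigma_1$ of $\mathfrak{sl}_3$.

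The degree 2 part of $\mathcal A'_\hbar$ is a central extension of $\mathfrak{sl}_3$, so it splits. An element $z\in\mathfrak{sl}_3^{\sigma_1}$ vanishes on $\widehat C$. So it maps the $(k+1)$-st term of the tower into the image of $\hbar$, and $z/\hbar$ is a symmetry.

If $\sigma_1$ is inner, the centre of $\mathfrak{gl}_2$ contracts $\widehat C=\mathbb C^2\setminus0$, and Lemma 3 applies.

If $\sigma_1$ is outer, we use Lemma 5 with $w=1/2$. We have $Q'=SO_3$ [LT], acting on $\widehat S'$ through its standard embedding in $SL_3$ [LY, proof of Lemma 7.3.2]. The cocharacter lattice of $Q'$ is generated by $\beta=\varpi_4^\vee$, which lies in the coroot lattice and has $(\beta,\beta)=12$.

The automorphism $\sigma\operatorname{Ad}\exp(-\pi ih'/2)$ lies in $Q'$, and its square is 1 because $e'$ is even. So we may take $\xi=h'/2+t\beta$ with $t\in\{0,1\}$. Then $\beta\in\mathfrak k'_Q$, and $h_0=2\beta$ is a coroot of $\mathfrak{sl}_3^{\sigma_1}$. Since $(\beta,\xi)=12t$ is even, (7) shows that $\beta$ lifts to a cocharacter of $K$.

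Grade $\mathfrak g$ by $h'$. Since $e'$ is even, $\mathfrak k/\mathfrak k_{e'}\cong\mathfrak k_{>0}^*\oplus\mathfrak p_{>0}$. The trace of $\beta$ on $\mathfrak g_{>0}$ is zero, so its trace on $\mathfrak k/\mathfrak k_{e'}$ is even. Thus $\rho'_\omega(\beta)\in\mathbb Z$.

It follows that $\beta/\hbar$ has integer eigenvalues on $P'_k$. Only odd $\ell$ occur, and Lemma 5 gives stability.

### 5.6. The remaining two orbits

For both, $\underline{\mathcal A}=\mathbb C$ and $\mathcal A$ is the canonical quantization of $\mathbb C[\mathbb O]$. For $(E_6,2A_2+A_1)$ there is no outer branch, and every $V$ is quantizable by [LY, Cor. 8.2.2].

For $(E_8,A_4+A_3)$, we use [LY, Lemma 8.3.3] and its proof. Only the split form occurs, the infinitesimal character is $\rho/5$, and $\dim\mathbb O_K=100$. There is a unique simple $V$ on which $Z$ acts trivially, and it is quantizable.

Suppose that $Z=\mathbb Z/2$ acts nontrivially on an irreducible HC module with this infinitesimal character. Consider its Beilinson–Bernstein localization.

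At a point of a nonopen $K$-orbit on the flag variety, a $\sigma$-stable Cartan subalgebra of the Borel subalgebra is not split. So it has a noncompact imaginary root $\alpha$. By (7), $\exp_K(2\pi i\alpha^\vee)$ generates $Z$. On the fibre of a twisted local system for $\rho/5$, this involution acts by a fifth root of unity, hence trivially.

So no nonopen orbit carries a twisted local system with nontrivial $Z$-action. The module is therefore a full principal series, of Gelfand–Kirillov dimension 120. Hence no $V$ with nontrivial $Z$-action is quantizable. With Lemma 6 and Theorem A, this proves parts 1 and 2.

In the cases (1), either $Z=1$ or there are no outer branches [LY, Cors. 8.2.2, 8.2.3 and their proofs]. This gives the last assertion of Theorem B. ∎

*The obstruction in part 2 does occur.* Here $Q=SL_2$ has coroot $\beta=\varpi_5^\vee$, with $(\beta,\beta)=20$. The element $\sigma\operatorname{Ad}\exp(-\pi ih/2)\in Q$ has square $-1$, so we may take $\xi=(h+\beta)/2$. By (7), $K_Q\cong\mathbb C^\times\times\mathbb Z/2$ for the double cover. Twisting the linear admissible datum by the sign character gives an admissible datum that is not quantizable.

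## 6. Proof of Theorem C

Let $\mathbf d$ and $\mathbf d'$ be the Jordan types of $e$ and $e'$. The orbit $\mathbb O'$ has codimension 4 in $\overline{\mathbb O}$. We use the standard descriptions of classical orbits, their centralizers and their dimensions [CM].

### 6.1. Part 1

We show that every branch $C$ is toric. For these real forms, a maximal torus $T$ of $K'_Q$ maps onto a maximal torus of $Q'$. Its centralizer in $\mathfrak g$ is a product of general linear algebras, in which $e'$ is principal. (We work in $\mathfrak{gl}_n$ for $\mathfrak{su}(p,q)$.) There is one factor for each part of $\mathbf d'$ in the unitary case, and one for each pair of equal parts otherwise.

If $C$ is not toric, it lies in the centralizer of a subtorus of corank one. This centralizer differs from $\mathfrak g^T$ in at most one of two ways.

First, a factor $\mathfrak{gl}_m$ may be enlarged to $\mathfrak{sp}_{2m}$ or $\mathfrak{so}_{2m}$. This happens only for $\mathfrak{sp}(p,q)$ and $\mathfrak{so}^*(2n)$, where all multiplicities in $\mathbf d$ are even. Since $(m,m)$ is maximal among such partitions, we get $\mathbf d=\mathbf d'$, a contradiction. The same contradiction arises if the centralizer is unchanged.

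Second, two factors may merge into $\mathfrak{gl}_{a+b}$, with $a\ge b$. The points of $C$ then have type $(a+j,b-j)$ in this factor. The corresponding slice has dimension $2j$ and contains the isotropic surface $C$, so $j\ge2$.

- For $\mathfrak{sp}(p,q)$ and $\mathfrak{so}^*(2n)$, the dimension formula gives $\operatorname{codim}\mathbb O'\ge4j-2\ge6$.
- For $\mathfrak{su}(p,q)$, it gives $\operatorname{codim}\mathbb O'\ge2j$, with equality only if no part of $\mathbf d$ lies strictly between $b-j$ and $a+j$. That would be a gap of size at least 4.

Both are contradictions. Corollary 4 and Theorem A prove part 1.

### 6.2. The branches for $\mathfrak{so}(p,q)$ and $\mathfrak{sp}(2n,\mathbb R)$

Call a length *free* if it is odd in the orthogonal case, or even in the symplectic case. Orbits of $O_p\times O_q$ or $GL_n$ are labelled by signed diagrams. By the sign of a row we mean the sign of its vector in $\ker e$. Rows of nonfree length occur in pairs with opposite signs.

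Let $\delta_m$ be the sum of the signs of the rows of length $m$. Put
$$r_j=\operatorname{rk}e^j,\qquad s_j=\delta_{j+1}+\delta_{j+3}+\cdots .$$
By [Oh], a second orbit lies in the closure if and only if
$$|s_j-s'_j|\le v_j:=r_j-r'_j\qquad\text{for all }j\ge0.\tag{8}$$

By [KP, Table I], the complex degenerations of codimension 2 correspond to the gaps $(a,b)$ of size at least 2. If $a=b+2$ and both are free, one replaces $(a,b)$ by $(b+1,b+1)$. Otherwise one performs two operations:

- shorten one row of length $a$ by 2 if $a$ is free, and two such rows by 1 if not;
- lengthen rows of length $b$ by the same rule.

In all cases $v_j>0$ exactly for $b<j<a$.

The second kind of move always satisfies (8): keep the signs, and use opposite pairs for nonfree lengths. The first kind satisfies (8) if the two rows have opposite signs, or if $b=0$. So (H2) forces the following.

**(∗)** Every gap of size at least 2 is $(k+1,k-1)$ with $k\ge2$ nonfree, and all rows of these two lengths have the same sign.

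In particular $\overline{\mathbb O}$ is normal [KP, Thms. 9.2, 16.2], so $S'\cap\overline{\mathbb O}$ is irreducible.

If $\mathbf d'$ is a minimal degeneration of $\mathbf d$, it is obtained by one of the replacements
$$(m+1,m,m,m-1)\to(m^4),\qquad(m+1,m+1,m,m-1,m-1)\to(m^5).\tag{9}$$
The part $m$ then contributes an ideal $\mathfrak{sp}_4\cong\mathfrak{so}_5$ to $\mathfrak q'$.

Otherwise $\mathbf d'$ is reached in two moves. The first is at a gap $(k+1,k-1)$, and the second is at some gap $(a,b)$.

Suppose $k\notin\{a,b\}$. Then $v_k=1$ and $v_{k\pm1}=0$. Let $n_0$ be the number of rows of $\mathbf d$ of lengths $k\pm1$. For $\mathbf d'$ this number is $n_0-2-v_{k-2}-v_{k+2}$, which bounds $|s'_{k-2}-s'_{k+2}|$. But $|s_{k-2}-s_{k+2}|=n_0$ by (∗). This contradicts (8).

So $k\in\{a,b\}$. By (∗), the replacement is then one of the following, with $m$ free:
$$\begin{gathered}(m+2,m,m-2)\to(m^3),\\ (m+2,m,m-1,m-1)\to(m^4),\qquad(m+1,m+1,m,m-2)\to(m^4).\end{gathered}\tag{10}$$

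Write each of (9) and (10) as $\mathbf d_0\to(m^t)$. The slice for this degeneration in the classical Lie algebra of $\mathbb C^t\otimes\mathbb C^m$ has dimension 4 and embeds in $S'\cap\overline{\mathbb O}$. By irreducibility the two coincide.

In case (9) the ideal $\mathfrak{sp}_4$ acts nontrivially, since otherwise all multiplicities in $\mathbf d_0$ would be divisible by $t$. So these branches are toric.

**Lemma 8.** *In case (10), $\mathfrak k'_Q$ contains an $\mathfrak{so}_3$ acting nontrivially on $C$, and $w$ is an odd integer.*

*Proof.* By (∗), the free rows of $\mathbf d_0$ have a common sign. Apply (8) with $j=0$ in the orthogonal case and $j=1$ in the symplectic case; there $v_j=0$. We find that the involution on the orthogonal space $\mathbb C^t$ has eigenspaces $\mathbb C^3$ and $\mathbb C^{t-3}$. The resulting $SO_3$ fixes no point of $C$, since no part of $\mathbf d_0$ occurs three times.

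Let $\mathsf e,\mathsf f$ be the standard $\mathfrak{sl}_2$ operators on $\mathbb C^m$. Points of $C$ have the form
$$y=1\otimes\mathsf e+\sum_{j=0}^{m-1}x_j\otimes\mathsf f^j .$$
Since $y\in\mathfrak p$, we have $x_j\in\mathbb C^3\otimes\mathbb C^{t-3}$ for even $j$, and $x_j\in S^2\mathbb C^3\oplus S^2\mathbb C^{t-3}$ for odd $j$.

As an $SL_2$-equivariant polynomial on $\mathbb C^2$, the function $x_j$ has degree $(2j+2)/w$. So $x_j\ne0$ forces $w=j+1$ for even $j$, and $2w=j+1$ for odd $j$.

If an even $j$ occurs, we are done. Otherwise only one odd $j$ occurs. The values of $x_j$ are then highest weight vectors, so $x_j^2=0$. Hence
$$y^{m+j}=x_j\otimes\sum_{a+b=m+j-1}\mathsf e^a\mathsf f^j\mathsf e^b .$$
This is nonzero, because the summands have nonnegative entries and $\mathsf e^{m-1}\mathsf f^j\mathsf e^j\ne0$. All parts of $\mathbf d_0$ are at most $m+2$. So $j=1$ and $w=1$. ∎

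### 6.3. Part 2

Let $V$ be an irreducible $K_Q$-module as in the statement, with $\mathcal W$ acting by $\psi$. It satisfies (S). We must show that it is unobstructed along the branches of type (10).

The element $-1\in SL_2$ acts trivially on $V$. In the orthogonal case this is our assumption. In the symplectic case, $SO_3\subset SL_n$ lifts to every cover of $GL_n$. So only odd $\ell$ occur. By Lemmas 5 and 8, on these branches $I_k/I_{k+1}$ can be nonzero only for **odd** $k$.

We exclude odd $k$ by a parity argument. Let $\varepsilon$ be the automorphism of $U_\hbar$ that is the identity on $\mathfrak p$ and $-1$ on $\mathfrak k\oplus\mathbb C\hbar$. It fixes $e$, commutes with $K\times\mathbb C^\times$, and preserves the Rees ideal of $\mathcal J$, because $\sigma\mathcal J=\mathcal J$.

The choices of Weyl factor in (3) form one orbit of a pro-unipotent group, so we may choose it $\varepsilon$-equivariantly (compare the end of the proof of [LY, Lemma 5.6.1]). Then $\hbar\mapsto-\hbar$ is an $\varepsilon$-semilinear involution of $\widehat V=\mathbb C[[L,\hbar]]\otimes V$. It commutes with $K_Q$ and with $\hbar^{-1}\mathfrak k$. So it acts on the tower $(\mathcal E_k)$, and acts trivially on $\mathcal E_1$.

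An element of $I_k$ has an invariant lift to $P_k$. The obstruction to lifting further is an invariant element of $H^1(\hbar^k\mathcal E_{k+1})$, on which the involution acts by $(-1)^k$. Therefore $I_k=I_{k+1}$ for odd $k$. By (5), the same holds on each branch.

Thus $V$ is unobstructed along every branch, and it is quantizable by Theorem A. The module constructed in Lemma 2 is annihilated by $\mathcal J$, since $\widehat V$ is annihilated by its Rees ideal. Full faithfulness of $\bullet_\dagger$ gives the bijection. ∎
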